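\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Growth of doubly periodic monopoles\\
and the Kobayashi-Hitchin correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki's Kobayashi-Hitchin correspondence identifies polystable parabolic $q$-difference modules of degree $0$ with doubly periodic monopoles whose curvature is bounded near infinity. We remove the hypothesis on the curvature. It is enough that the Higgs field grows at most linearly. It is also enough that the spectral curve for one period $\gamma$ is algebraic and that the Higgs field is $o(e^{2\pi|y|/(r|\gamma|)})$, where $r$ is the rank. The first growth rate is optimal in rank at least two, and the second is optimal for rectangular lattices in every rank. Below the exponential threshold, we bound the Higgs field in terms of the spectral curve, and we show that every curve, algebraic or not, is the spectral curve of a monopole.
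\end{abstract}

\section{Introduction}

In \cite{Mq}, Mochizuki established a Kobayashi-Hitchin correspondence between doubly periodic monopoles and parabolic $q$-difference modules. The monopoles are required to have bounded curvature near infinity, and the analysis of their asymptotic behaviour starts from this bound. The model for the theory, Simpson's correspondence for harmonic bundles \cite{Si}, has no such hypothesis. Tameness is a condition on the characteristic polynomial of the Higgs field, and the curvature bound is a consequence of Simpson's main estimate.

In this paper, we show that the curvature bound for doubly periodic monopoles also follows from conditions on the Higgs field and the spectral curve, and we find the sharp growth rates in these conditions.

\subsection{Meromorphic monopoles}

Let $\Gamma\subset\R^2=\C$ be a lattice. We set $T:=\R^2/\Gamma$ and $\M:=\R\times T$, with the flat metric. The coordinate of the first factor is denoted by $y$. We put $T_y:=\{y\}\times T$ and $\U_R:=\{y>R\}\subset\M$.

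A monopole $(E,h,\nabla,\phi)$ of rank $r$ consists of a Hermitian vector bundle $(E,h)$ of rank $r$, a unitary connection $\nabla$ and an anti-Hermitian endomorphism $\phi$, subject to $F(\nabla)=\ast\nabla\phi$. We write $|\cdot|$ for Hilbert-Schmidt norms. Let $Z\subset\M$ be a finite set. Following \cite{Mq}, a monopole on $\M\setminus Z$ is {\em meromorphic} if it has Dirac type singularities at $Z$ and $F(\nabla)$ is bounded outside a compact subset of $\M$.

Fix a basis $\mu_1,\mu_2$ of $\Gamma$ with $\im(\mu_2/\mu_1)>0$, and a twistor parameter $\lambda\in\C$ with $\lambda\neq\pm\ii\mu_1/|\mu_1|$. Every $\lambda$ is allowed for a suitable basis. Set
\[
 q^{\lambda}:=\exp\Bigl(2\pi\ii\,
 \frac{\mu_2+\lambda^2\bar\mu_2}{\mu_1+\lambda^2\bar\mu_1}\Bigr).
\]
We refer to \cite[\S1.2--\S1.4]{Mq} for parabolic $q$-difference modules, and for the module formed by the mini-holomorphic sections of moderate growth of a meromorphic monopole.

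\begin{thm}[Mochizuki {\cite[Theorem 1.5]{Mq}}]\label{thm;M}
This construction is a bijection from the isomorphism classes of meromorphic monopoles on $\M\setminus Z$ to the isomorphism classes of polystable parabolic $q^{\lambda}$-difference modules of degree $0$ whose parabolic structure at finite place is located at $Z$.
\end{thm}

\subsection{Spectral curves}\label{ss;spec}

Let $v\in\R^3$ be a unit vector. The parallel transport of $\nabla_v-\ii\phi$ along a segment in the direction $v$ is called the scattering map.

Let $\gamma\in\Gamma$ be primitive. We set
\[
 L:=|\gamma|,\qquad \ell:=\Vol(T)/L,\qquad \kappa:=\frac{2\pi}{r|\gamma|}.
\]
Take positively oriented orthonormal coordinates $(t,y,s)$ with $\del_t=\gamma/L$. The fibers of
\[
 \zeta:=\exp\bigl(2\pi(y+\ii s)/\ell\bigr):\M\longrightarrow\C^{\ast}
\]
are the closed geodesics in the class $\gamma$. Let $W$ be the scattering map once around such a geodesic. The Bogomolny equation gives $[\nabla_t-\ii\phi,\nabla_y+\ii\nabla_s]=0$. Hence the coefficients of
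\[
 p_{\gamma}(\zeta,\xi):=\det(\xi-W)
\]
are holomorphic in $\zeta$, and the constant term has no zero. The curve $\{p_\gamma=0\}$ is the {\em spectral curve} of \cite{CK,CW}.

For any monic polynomial $p$ in $\xi$ with these two properties, we set
\[
 \tau_p(y):=\max\Bigl\{\bigl|\log|\xi|\bigr|\ \Big|\
 p(\zeta,\xi)=0,\ |\zeta|=e^{2\pi y/\ell}\Bigr\}.
\]
The curve is {\em algebraic at $y=\infty$} if the coefficients of $p$ are meromorphic at $\zeta=\infty$. This is equivalent to $\tau_p(y)=O(y)$ as $y\to\infty$. Algebraicity at $y=-\infty$ is defined in the same way at $\zeta=0$.

\subsection{Main results}

\subsubsection{Characterizations of bounded curvature}

\begin{thm}\label{thm;main}
Let $(E,h,\nabla,\phi)$ be any monopole of rank $r$ on $\U_R$. Set $m(y):=\int_{T_y}|\phi|$. The following conditions are equivalent.
\begin{description}
\item[(a)] $F(\nabla)$ is bounded on $\U_{R+1}$.
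\item[(b)] $\liminf_{y\to\infty}m(y)/y<\infty$.
\item[(c)] $\liminf_{y\to\infty}\int_{T_y}|F(\nabla_{|T_y})|<\infty$.
\item[(d)] There exist a unit vector $v\in\R^3$ and $\delta,C>0$ such that, for all large $y$, the scattering maps along the segments of length at most $\delta$ which start on $T_y$ in the direction $v$, and their inverses, have operator norm at most $e^{Cy}$.
\item[(e)] For some primitive $\gamma\in\Gamma$, the spectral curve is algebraic at $y=\infty$ and
\[
 \liminf_{y\to\infty}e^{-2\pi y/(r|\gamma|)}\,m(y)=0.
\]
\end{description}
If they hold, then $|\phi|=O(y)$, and {\rm(e)} holds for every primitive $\gamma$.
\end{thm}

The rotation $(t,y,s)\mapsto(t,-y,-s)$ gives the same theorem for the end $y\to-\infty$. Since $|\nabla\phi|=|F(\nabla)|$, condition (e) shows in particular that, for a monopole with algebraic spectral curve, $|F(\nabla)|=o(e^{\kappa y})$ already implies $|F(\nabla)|=O(1)$.

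\subsubsection{The correspondence without the curvature hypothesis}

Let $d_Z$ denote the distance to $Z$. If $Z=\emptyset$, we put $d_Z^{-1}:=0$.

\begin{thm}\label{thm;KH}
Let $\gamma\in\Gamma$ be primitive. The construction in Theorem {\rm\ref{thm;M}} is defined on each of the following two classes of monopoles on $\M\setminus Z$.
\begin{itemize}
\item Monopoles such that $|\phi|=O(1+|y|+d_Z^{-1})$.
\item Monopoles such that $|\phi|=O(d_Z^{-1})$ near $Z$, the spectral curve for $\gamma$ is algebraic at $y=\pm\infty$, and $|\phi|=o(e^{2\pi|y|/(r|\gamma|)})$ as $|y|\to\infty$, where $r$ is the rank.
\end{itemize}
On isomorphism classes, it is a bijection from either class to the polystable parabolic $q^\lambda$-difference modules of degree $0$ whose parabolic structure at finite place is located at $Z$. The condition on each end may be replaced by any of {\rm(b)--(e)}.
\end{thm}

\begin{rem}
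Suppose that, for some $\lambda$, the mini-holomorphic bundle underlying a monopole has a locally free meromorphic extension to the compactification of {\rm\cite[\S1.4]{Mq}}. Suppose also that the Gram matrices of its local frames, and their inverses, have polynomial growth in the coordinate $\mathtt U$ of that paper. These frames are flat for the scattering in the direction $\del_{\mathtt t}$, and $y$ is an affine function of $\log|\mathtt U|$ and $\mathtt t$. The two added circles are compact, so {\rm(d)} holds on both ends. Thus no larger class of monopoles has moderate prolongations. In {\rm\cite[\S7.6]{Mq}}, the curvature bound is derived when $h$ is adapted to a good filtered bundle.
\end{rem}

\subsubsection{Monopoles with prescribed spectral curve}

The next theorem does not assume algebraicity. Its first part is an analogue of Simpson's main estimate.

\begin{thm}\label{thm;est}
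Fix $r$, a primitive $\gamma\in\Gamma$, and $0<\alpha<2\pi/(r|\gamma|)$. There exists $C=C(r,\Gamma,\gamma,\alpha)$ such that the following holds.
\begin{description}
\item[(i)] Take any monopole of rank $r$ on $\M$ with $|\phi|=o(e^{\alpha|y|})$ as $|y|\to\infty$, and set $p:=p_\gamma$. Then
\begin{equation}\label{eq;est}
 \sup_{T_y}|\phi|\leq C\int_{\R}e^{-\alpha|y-y'|}\bigl(1+\tau_p(y')\bigr)\,dy'
 \qquad(y\in\R).
\end{equation}
\item[(ii)] Let $p(\zeta,\xi)$ be monic of degree $r$ in $\xi$, with coefficients holomorphic on $\C^{\ast}$ and constant term nowhere zero. If $\int_\R e^{-\alpha|y|}\tau_p(y)\,dy<\infty$, then there exists a monopole on $\M$ with $p_\gamma=p$ which satisfies \eqref{eq;est}.
\end{description}
\end{thm}

\subsubsection{Optimality}

\begin{thm}\label{thm;sharp}\mbox{}
\begin{description}
\item[(i)] Let $r\geq2$, and let $\nu:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There exists a non-meromorphic monopole of rank $r$ on $\M$ with $|\phi|=O\bigl((1+|y|)\,\nu(|y|)\bigr)$.
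\item[(ii)] Let $r\geq1$, and suppose that $\gamma$ belongs to an orthogonal basis of $\Gamma$. There exists a non-meromorphic monopole of rank $r$ on $\M$ such that $p_\gamma$ is independent of $\zeta$ and $m(y)$ is a constant multiple of $e^{2\pi y/(r|\gamma|)}$.
\item[(iii)] For any finite set of primitive periods, there exists a non-meromorphic monopole on $\M$ whose spectral curves for these periods are all algebraic.
\end{description}
\end{thm}

By (i), linear growth in (b) cannot be replaced by any faster rate. By (ii), the condition $\liminf=0$ in (e) cannot be relaxed even to boundedness. By (iii), the growth condition in (e) cannot be dropped, so the literal analogue of Simpson's theorem is false.

\begin{rem}
Two questions remain open. We do not know whether algebraicity for {\em all} primitive periods implies {\rm(a)} with no growth condition. When $\gamma$ does not belong to an orthogonal basis, we only know that the best exponent in {\rm(e)} lies between $\kappa$ and $\kappa(1+L^2/4\ell^2)^{1/2}$; see {\rm\S\ref{ss;exp}}.
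\end{rem}

\subsection{Methods and earlier works}

At a Dirac type singularity, Mochizuki and Yoshino \cite{MY} showed that a bound on $\phi$, or on the scattering maps, makes a curvature hypothesis unnecessary. Conditions (b) and (d) are counterparts at infinity of their criteria. At infinity, the classifications in \cite{Mq,Mp} assume a curvature bound, and \cite{CW} prescribes the asymptotic form of the fields.

Linear growth of $\phi$ does not make the energy small at the relevant scale, so the usual $\epsilon$-regularity theorem (see \cite[Theorem 4.2]{F1}) does not give (a). In \S\ref{s;local} we prove a version in which the small quantity is the Riesz measure of the partial sums of the eigenvalues of $\ii\phi$. For $SU(2)$ this is a multiple of the magnetic charge measure $\Delta|\phi|$, which appears in the study of large mass limits and magnetic bags \cite{F2,SW}. Those works concern monopoles of finite energy. Our estimate holds in any rank and assumes no bound on $\phi$.

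In \S\ref{s;spec} we prove a Wirtinger type inequality for the Higgs field on a closed geodesic, with errors controlled by the spectral curve. A comparison between the eigenvalues of $W$ and those of $\phi$ is given in \cite[\S6.2--\S6.3]{Mq} under the curvature bound. Our sharp constant comes from the Euler tour argument for metric graphs \cite{Ni,KN}. We pass from the inequality to growth by Carleman's convexity method \cite{Ca}.

The proofs of Theorem \ref{thm;main} and Theorem \ref{thm;est} (i) do not use Theorem \ref{thm;M}.

\section{Local estimates}\label{s;local}

In this section, $(E,h,\nabla,\phi)$ is a monopole of rank $r$ on the unit ball $B_1\subset\R^3$. The positive constants $c$ and $C$ depend only on $r$. We set $\Delta:=\sum\del_i^2$. Throughout the paper, we write
\[
 \psi:=\ii\phi,\qquad X:=\nabla\psi .
\]
Thus $\psi$ is Hermitian and $|X|=|F(\nabla)|$.

\subsection{Preliminary}

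The Bianchi identity gives $\sum\nabla_i^2\psi=0$. Hence $|\psi|$ is subharmonic, and
\begin{equation}\label{eq;lap}
 \Delta|\psi|^2=2|X|^2 .
\end{equation}
Integrating \eqref{eq;lap} against a cut-off function, we obtain
\begin{equation}\label{eq;cacc}
 \int_{B_\rho(x)}|X|^2\leq C\rho\sup_{B_{2\rho}(x)}|\psi|^2 .
\end{equation}
For a cyclic permutation $(j,k,l)$ of the three indices, commuting derivatives gives the standard identity
\[
 \sum_i\nabla_i^2\nabla_j\phi=4[\nabla_k\phi,\nabla_l\phi]-\bigl[\phi,[\phi,\nabla_j\phi]\bigr]
\]
(see \cite[\S6.3]{Mq}). It implies
\begin{equation}\label{eq;boch}
 \tfrac12\Delta|X|^2\geq\bigl|[\psi,X]\bigr|^2-C|X|^3 .
\end{equation}

The next lemma is the usual point selection argument.

\begin{lem}\label{lem;pick}
Suppose $|X(0)|>64$. There exists a ball $B=B_\rho(x_0)$ with $B_{2\rho}(x_0)\subset B_{1/2}$ such that
\[
 |X(0)|\leq\rho^{-2},\quad
 \sup_B|X|\leq4\rho^{-2},\quad
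 \rho\int_B|X|^2\geq c,\quad
 \rho^3\int_B\bigl|[\psi,X]\bigr|^2\leq C .
\]
\end{lem}
\pf
Set $d(x):=1/2-|x|$. Let $x_0$ maximize $d^2|X|$ on the closure of $B_{1/2}$, and put $\rho:=|X(x_0)|^{-1/2}$. We have
\[
 16<|X(0)|/4\leq d(x_0)^2\rho^{-2}\leq\rho^{-2}/4 .
\]
Hence $|X(0)|\leq\rho^{-2}$ and $\rho<d(x_0)/4$. On $B_{2\rho}(x_0)$ we have $d\geq d(x_0)/2$, and therefore $|X|\leq4\rho^{-2}$.

For the last two inequalities, we rescale the coordinates by $\rho$ and multiply $\phi$ by $\rho$, so that we may assume $\rho=1$. By \eqref{eq;boch}, $\Delta|X|^2\geq-C|X|^2$ on $B_2(x_0)$. The mean value inequality \cite[Theorem 9.20]{GT} gives $1=|X(x_0)|^2\leq C\int_B|X|^2$. The last inequality follows by integrating \eqref{eq;boch} against a cut-off function.
\qed

Lemma \ref{lem;pick} and \eqref{eq;cacc} give the following.

\begin{cor}\label{cor;quad}
$|X(0)|\leq C\bigl(1+\sup_{B_1}|\psi|^2\bigr)$.\qed
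\end{cor}

\subsection{Eigenvalues of the Higgs field}

Let $u_1\geq\cdots\geq u_r$ be the eigenvalues of $\psi$. They are locally Lipschitz. We set $\sigma_j:=u_1+\cdots+u_j$. At each point, $X_{ab}$ denotes the entries of $X$ in an orthonormal eigenbasis of $\psi$.

On the open set $\{u_j>u_{j+1}\}$, the orthogonal projection $P_j$ onto the sum of the first $j$ eigenlines is smooth. Its derivative is off-diagonal with respect to $P_j$. Differentiating $[P_j,\psi]=0$, we obtain
\begin{equation}\label{eq;P}
 (\nabla P_j)_{ab}=\frac{X_{ab}}{u_a-u_b}\qquad(a\leq j<b).
\end{equation}
Formula \eqref{eq;P} and the next lemma hold for any Hermitian endomorphism of a bundle with a unitary connection, in any dimension.

\begin{lem}\label{lem;split}
$|X|^2=\sum_a|du_a|^2+\sum_{u_a\neq u_b}|X_{ab}|^2$ holds almost everywhere.
\end{lem}
\pf
Take a point where all $u_a$ are differentiable, a tangent vector $v$, and a maximal group of equal eigenvalues $u_a=\cdots=u_{a'}$. By first order perturbation theory, $\del_vu_a\geq\cdots\geq\del_vu_{a'}$ are the eigenvalues of the compression of $X(v)$ to the corresponding eigenspace. The same statement for $-v$ gives the reverse inequalities. Hence the compression is the scalar $\del_vu_a$.
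\qed

\begin{lem}\label{lem;sub}
Each $\sigma_j$ is subharmonic. The measure $\mu:=\sum_{j=1}^r\Delta\sigma_j$ dominates the measure with density
\[
 \theta:=\sum_{u_a\neq u_b}\frac{|X_{ab}|^2}{|u_a-u_b|}.
\]
\end{lem}
\pf
Take a point $x$, and the projection onto the first $j$ vectors of an eigenbasis at $x$. Extend it to a projection $P$ by parallel transport along the rays from $x$. Then $\Tr(P\psi)\leq\sigma_j$, with equality at $x$. Moreover, $\Delta\Tr(P\psi)=\Tr\bigl(P\sum\nabla_i^2\psi\bigr)=0$ at $x$. Since such a lower barrier exists at every point, $\sigma_j$ is subharmonic.

On $\{u_j>u_{j+1}\}$ we have $\sigma_j=\Tr(P_j\psi)$ and $d\sigma_j=\Tr(P_jX)$. By \eqref{eq;P},
\[
 \Delta\sigma_j=\sum_i\Tr(\nabla_iP_j\,\nabla_i\psi)
 =2\sum_{a\leq j<b}\frac{|X_{ab}|^2}{u_a-u_b}
\]
on this set. If $u_a>u_b$, there exists $j$ with $a\leq j<b$ and $u_j>u_{j+1}$. Summing over $j$ gives the claim.
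\qed

\subsection{Regularity under small magnetic charge}

\begin{prop}\label{prop;eps}
There exists $\epsilon_0=\epsilon_0(r)>0$ such that, if $\mu(B_1)\leq\epsilon_0$, then
\[
 |X(0)|\leq C\Bigl(1+\sum_{j=1}^r\int_{B_1}|d\sigma_j|\Bigr).
\]
\end{prop}
\pf
Set $\epsilon:=\mu(B_1)\leq1$ and $A:=1+\sum_j\int_{B_1}|d\sigma_j|$. We may assume that $A<\infty$ and $|X(0)|>64$. Let $B=B_\rho(x_0)$ be as in Lemma \ref{lem;pick}. We estimate the two terms in Lemma \ref{lem;split}.

Note that $|[\psi,X]|^2=\sum(u_a-u_b)^2|X_{ab}|^2$. By H\"older's inequality and Lemma \ref{lem;sub},
\begin{equation}\label{eq;off}
 \rho\int_B\sum_{u_a\neq u_b}|X_{ab}|^2
 \leq\Bigl(\int_B\theta\Bigr)^{2/3}\Bigl(\rho^3\int_B\bigl|[\psi,X]\bigr|^2\Bigr)^{1/3}
 \leq C\epsilon^{2/3}.
\end{equation}

Write $\sigma_j=H_j+G_j$ on $B_1$, where $G_j$ is the Newtonian potential of $\Delta\sigma_j$ and $H_j$ is harmonic. The integral of $|x-x'|^{-2}$ over a ball of radius $\rho'$ is at most $4\pi\rho'$ for every $x'$. Hence $\int_B|dG_j|\leq\rho\epsilon$ and $\int_{B_1}|dG_j|\leq\epsilon$. The latter gives
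\[
 \sup_{B_{1/2}}|dH_j|\leq C\int_{B_1}|dH_j|\leq CA .
\]
Since $|du_a|\leq|X|\leq4\rho^{-2}$ on $B$, we obtain
\begin{equation}\label{eq;diag}
 \rho\int_B\sum_a|du_a|^2\leq C\rho^{-1}\sum_j\int_B|d\sigma_j|\leq C(\rho^2A+\epsilon).
\end{equation}

Adding \eqref{eq;off} and \eqref{eq;diag} gives $c\leq\rho\int_B|X|^2\leq C(\rho^2A+\epsilon^{2/3})$. If $\epsilon_0$ is small, it follows that $|X(0)|\leq\rho^{-2}\leq CA$.
\qed

\subsection{Scattering maps}

\begin{prop}\label{prop;scat}
Let $v$ be a unit vector. Suppose that the scattering maps along all segments in $B_1$ in the direction $v$, and their inverses, have operator norm at most $e^\Lambda$. Then $|\psi(0)|\leq C\Lambda$.
\end{prop}
\pf
Let $e\neq0$ solve $\nabla_ve=\psi e$ along the line $x+\R v$, and set $f:=\log|e|$. Then $f'=h(\psi e,e)/|e|^2$, and
\[
 f''=\frac{h((\nabla_v\psi)e,e)}{|e|^2}+2\frac{|\psi e|^2}{|e|^2}-2(f')^2\geq-|X| .
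\]
Suppose that the segment from $x-av$ to $x+av$ lies in $B_1$. Let $I_a(x)$ be the integral of $|X|$ over it. If $e(x)$ is a unit eigenvector for $u_1$, then $f'\geq u_1(x)-I_a(x)$ on $[0,a]$. Hence $\Lambda\geq a\bigl(u_1(x)-I_a(x)\bigr)$. Using an eigenvector for $u_r$ and the interval $[-a,0]$, we obtain the same inequality for $-u_r(x)$. Thus
\begin{equation}\label{eq;seg}
 |\psi(x)|\leq\sqrt r\bigl(\Lambda/a+I_a(x)\bigr).
\end{equation}

We may assume $\psi(0)\neq0$. Let $x_0$ maximize $d|\psi|$, where $d(x)=1/2-|x|$. Put $M:=|\psi(x_0)|$ and $\rho:=d(x_0)/8$. Then $|\psi|\leq2M$ on $B_{4\rho}(x_0)$, and \eqref{eq;cacc} gives $\int_{B_{2\rho}(x_0)}|X|\leq C\rho^2M$. For $a\leq\rho$, we average \eqref{eq;seg} over $B_\rho(x_0)$. Since $|\psi|$ is subharmonic, we obtain
\[
 M\leq C\bigl(\Lambda/a+aM/\rho\bigr).
\]
Taking $a$ to be a small fixed multiple of $\rho$, we get $\rho M\leq C\Lambda$. Finally, $|\psi(0)|\leq16\rho M$.
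\qed

\section{Monopoles of linear growth}\label{s;lin}

We prove the equivalence of (a)--(d) in Theorem \ref{thm;main}. The results of \S\ref{s;local} are applied to the pull back to $\R^3$. A unit ball in $\R^3$ maps into a slab of width $2$ in $\M$, with multiplicity bounded in terms of $\Gamma$.

\subsection{Subharmonic functions on the end}

\begin{lem}\label{lem;pot}
Let $f$ be a locally Lipschitz subharmonic function on $\U_R$ with $\int_{T_y}|f|=O(y)$. Then $\Delta f$ has finite mass on $\U_{R+1}$, and $\int_{[y,y+1]\times T}|df|=O(1)$ as $y\to\infty$.
\end{lem}
\pf
We may assume $R=-1$. The function $\int_{T_y}f$ is convex and $O(y)$, so its derivative is bounded on $\{y>0\}$. Its second derivative is the push-forward of $\Delta f$. Hence the restriction $\eta$ of $\Delta f$ to $\U_0$ has finite mass.

Let $G$ be the fundamental solution of $\Delta$ on $\M$ given by Fourier series. The function $G-|y|/(2\Vol T)$ has a Newtonian singularity at the origin and decays exponentially with its gradient. In particular, it and its gradient are integrable. We set
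\[
 g(x):=\int\Bigl(G(x-x')-\frac{y(x')}{2\Vol T}\Bigr)\,d\eta(x').
\]
Since $\bigl||y-y'|-y'\bigr|\leq|y|$ for $y'\geq0$, this is well defined, and $\Delta g=\eta$. The integrals of $|g|$ and $|dg|$ over $[y,y+1]\times T$ are $O(y)$ and $O(1)$, respectively.

The function $f-g$ is harmonic on $\U_0$, and it is $O(y)$ by the mean value property. Its Fourier expansion therefore consists of an affine function of $y$ and exponentially decaying modes. Hence $d(f-g)$ is bounded on $\U_1$.
\qed

\subsection{Equivalence of (a)--(d)}\label{ss;ad}

Since $|\psi|$ is subharmonic, $m$ is convex, and for $y>R+1$ we have
\begin{equation}\label{eq;mean}
 \sup_{T_y}|\psi|\leq C\int_{y-1}^{y+1}m\leq2C\max\{m(y-1),m(y+1)\}.
\end{equation}
By convexity, (b) is equivalent to $m(y)=O(y)$. By \eqref{eq;mean}, it is equivalent to $|\phi|=O(y)$.

Suppose (b). Since $|\sigma_j|\leq\sqrt r\,|\psi|$, Lemma \ref{lem;pot} applies to each $\sigma_j$. Hence the $\mu$-mass of a unit ball tends to $0$ as its center goes to infinity, while the integrals of $|d\sigma_j|$ over it stay bounded. Proposition \ref{prop;eps} gives (a).

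Clearly (a) implies (c). The right derivative of $m$ is at most
\[
 \int_{T_y}|\nabla_y\phi|=\int_{T_y}|F(\nabla_{|T_y})|,
\]
and it is non-decreasing. Hence (c) implies (b).

A non-zero solution of $\nabla_ve=\psi e$ satisfies $\bigl|\del_v\log|e|\bigr|\leq|\psi|$. So $|\phi|=O(y)$ implies (d). It also implies $\tau_{p_\gamma}(y)=O(y)$, and hence (e), for every primitive $\gamma$. Finally, (d) implies $|\phi|=O(y)$ by Proposition \ref{prop;scat}, rescaled to balls of radius $\delta/2$.
\qed

\section{Spectral curves and the growth of the Higgs field}\label{s;spec}

\subsection{Vector bundles on a circle}

\subsubsection{Statement}

Let $E$ be a Hermitian bundle of rank $r$ on $S:=\R/L\Z$, with a unitary connection $\nabla$ and a smooth Hermitian endomorphism $\psi$. Let $W$ be the monodromy of $\nabla_te=\psi e$. Let $\tau$ be the maximum of $\bigl|\log|\xi|\bigr|$ over the eigenvalues $\xi$ of $W$. We write $\|\cdot\|$ for the $L^2$-norm on $S$, and set $K:=\|\nabla_t\psi\|$. The notation $X$, $u_a$, $\sigma_j$, $P_j$ is as in \S\ref{s;local}, and $\sigma_0:=0$.

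\begin{prop}\label{prop;wirt}
There exists $C=C(r,L)$ such that
\[
 \|\psi\|\leq\frac{rL}{2\pi}K+C\bigl(1+K^{2/3}+\tau\bigr).
\]
\end{prop}

For each pair of neighbouring eigenvalues there are two cases. If they stay far apart, the monodromy controls the mean of the partial sum $\sigma_j$. Otherwise they nearly meet, and we join their graphs into a longer loop. The threshold is
\[
 \delta:=(16K^2)^{1/3}+L^{-1}.
\]

\subsubsection{Separated eigenvalues}

\begin{lem}\label{lem;gap}
Suppose that $j\in\{0,r\}$, or that $\min_S(u_j-u_{j+1})\geq\delta$. Then
\[
 \Bigl|\int_S\sigma_j\Bigr|\leq r\tau+L^{1/2}K^{1/3}.
\]
\end{lem}
\pf
The case $j=0$ is trivial, and $\int_S\sigma_r=\log|\det W|$. Suppose $0<j<r$, and set $g:=\min_S(u_j-u_{j+1})$. Let $\varrho$ be the spectral radius of $\bigwedge^jW$, so that $|\log\varrho|\leq r\tau$.

The endomorphism of $\bigwedge^jE$ induced by $\psi$ has the simple top eigenvalue $\sigma_j$, and its other eigenvalues are at most $\sigma_j-g$. In particular, $\log\varrho\leq\int_S\sigma_j$. It remains to bound $\log\varrho$ from below.

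Let $Q$ be the projection onto the top eigenline, which is the determinant of the image of $P_j$. By \eqref{eq;P}, the operator norm of $\nabla_tQ$ is at most $\beta:=|X|/g$. Let $e$ be a flat section of $\bigwedge^jE$ for $\nabla_t-\psi$ over $t\geq0$, such that $e(0)\neq0$ lies in the top eigenline. Put $e_1:=Qe$ and $e_2:=e-e_1$. Then
\begin{align*}
 \tfrac12(|e_1|^2)'&\geq\sigma_j|e_1|^2-\beta|e_1||e_2|,\\
 \tfrac12(|e_2|^2)'&\leq(\sigma_j-g)|e_2|^2+\beta|e_1||e_2|.
\end{align*}
Set $z:=|e_2|/|e_1|$. As long as $z\leq1$, we have
\[
 (z^2)'\leq-2gz^2+4\beta z\leq-gz^2+4\beta^2/g .
\]
Because $g\geq\delta$, we have $4\|\beta\|^2/g=4K^2/g^3\leq1/4$ and $gL\geq1$. Suppose that $z(nL)^2\leq1/2$ for an integer $n\geq0$. By a continuity argument,
\[
 z(nL+t)^2\leq\tfrac12\exp(-gt)+\tfrac14<1\qquad(0\leq t\leq L).
\]
In particular, $z((n+1)L)^2\leq1/2$. Since $z(0)=0$, induction gives $z\leq1$ for all $t\geq0$.

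It follows that $(\log|e_1|)'\geq\sigma_j-\beta$. We integrate over $n$ periods, divide by $n$, and let $n\to\infty$. We obtain
\[
 \log\varrho\geq\int_S\sigma_j-\int_S\beta .
\]
Finally, $\int_S\beta\leq L^{1/2}K/g\leq L^{1/2}K^{1/3}$.
\qed

\subsubsection{Eigenvalues which meet}

The following is the spectral gap estimate for Eulerian graphs \cite{Ni,KN}, applied to a chain of circles.

\begin{lem}\label{lem;euler}
Let $f_1,\ldots,f_n$ be real Lipschitz functions on $S$. Suppose that, for each $j<n$, there exists $t_j\in S$ with $f_j(t_j)=f_{j+1}(t_j)$. Set $\bar f:=(nL)^{-1}\sum_j\int_Sf_j$. Then
\[
 \sum_j\|f_j-\bar f\|^2\leq\Bigl(\frac{nL}{2\pi}\Bigr)^2\sum_j\|f_j'\|^2 .
\]
\end{lem}
\pf
Take $n$ copies of $S$, and glue the $j$-th to the $(j+1)$-st at $t_j$. There is a closed tour which runs once through every circle. Indeed, given such a tour of the last $n-1$ circles, we start it at $t_1$ and then go once around the first circle. Along the tour, the $f_j$ form a Lipschitz function on a circle of length $nL$ with mean $\bar f$. We apply Wirtinger's inequality to it.
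\qed

\subsubsection{Proof of Proposition \ref{prop;wirt}}

We cut $\{1,\ldots,r\}$ into intervals $I$, by separating $j$ from $j+1$ whenever $\min_S(u_j-u_{j+1})\geq\delta$. For each $I$, the sum $\sum_{j\in I}u_j$ is the difference of two of the functions in Lemma \ref{lem;gap}. Hence
\[
 \Bigl|\int_S\sum_{j\in I}u_j\Bigr|\leq C(\tau+K^{1/3}).
\]
If $j,j+1\in I$, there exists $t_j$ with $0\leq u_j(t_j)-u_{j+1}(t_j)<\delta$. So we can choose constants $c_j$ with $|c_j|\leq r\delta$ such that the functions $f_j:=u_j+c_j$ $(j\in I)$ satisfy the hypothesis of Lemma \ref{lem;euler}. Their mean $\bar f_I$ satisfies $|\bar f_I|\leq C(\delta+\tau+K^{1/3})$.

By Lemma \ref{lem;euler} and Lemma \ref{lem;split},
\[
 \sum_I\sum_{j\in I}\|f_j-\bar f_I\|^2
 \leq\Bigl(\frac{rL}{2\pi}\Bigr)^2\sum_{j=1}^r\|u_j'\|^2
 \leq\Bigl(\frac{rL}{2\pi}\Bigr)^2K^2 .
\]
We have $u_j=(f_j-\bar f_I)+(\bar f_I-c_j)$ and $\|\psi\|^2=\sum\|u_j\|^2$. The triangle inequality in $L^2(S,\R^r)$ gives
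\[
 \|\psi\|\leq\frac{rL}{2\pi}K+C(\delta+\tau+K^{1/3}).
\]
Since $\delta+K^{1/3}\leq C(1+K^{2/3})$, the claim follows.
\qed

\subsection{A differential inequality}

We return to a monopole of rank $r$ on $\U_R$ or on $\M$, with the notation of \S\ref{ss;spec}. We set $\tau:=\tau_{p_\gamma}$ and
\[
 N(y):=\Bigl(1+\int_{T_y}|\psi|^2\Bigr)^{1/2}.
\]

\begin{prop}\label{prop;ode}
The function $N$ is convex, and there exists $C=C(r,L,\ell)$ such that
\begin{equation}\label{eq;ode}
 N''\geq\kappa^2N-C\bigl(N^{2/3}+\tau\bigr).
\end{equation}
\end{prop}
\pf
Set $K(y):=\|\nabla_t\psi\|_{L^2(T_y)}$. By \eqref{eq;lap}, $NN''+(N')^2=\int_{T_y}|X|^2$. By the Cauchy-Schwarz inequality, $(N')^2\leq\int_{T_y}|\nabla_y\psi|^2$. Hence
\begin{equation}\label{eq;carl}
 NN''\geq K^2 .
\end{equation}

We apply Proposition \ref{prop;wirt} to each closed geodesic of class $\gamma$ in $T_y$, and take $L^2$-norms over $s\in\R/\ell\Z$. By the inequalities of Minkowski and H\"older,
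\[
 \kappa N\leq K+C(1+K^{2/3}+\tau).
\]
If $K\leq\kappa N$, the last term is at most $D:=C'(N^{2/3}+\tau)$, because $N\geq1$. Thus $K\geq\kappa N-D$ holds in every case. It follows that $K^2\geq\kappa^2N^2-2\kappa ND$. Together with \eqref{eq;carl}, this gives \eqref{eq;ode}.
\qed

\subsection{Proof of Theorem \ref{thm;main}}

By \S\ref{ss;ad}, it remains to show that (e) implies (b). Suppose that $\tau(y)=O(y)$ and that (b) fails. Since $m\leq(\Vol T)^{1/2}N$, we have $N(y)/y\to\infty$. By convexity, $N'>0$ and $m$ is increasing for large $y$.

We write \eqref{eq;ode} as
\[
 N''\geq(\kappa^2-\varepsilon)N,\qquad
 \varepsilon(y):=C\bigl(N^{-1/3}+\tau/N\bigr).
\]
Since $\varepsilon\to0$, we have $N''\geq\kappa^2N/4$ for large $y$. Together with $N'>0$, this gives $N\geq ce^{\kappa y/2}$ for large $y$ and some $c>0$. Hence $\varepsilon$ decays exponentially. In particular, it is integrable.

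The function $Y:=N'+\kappa N$ is positive for large $y$, and
\[
 Y'\geq\kappa Y-\varepsilon N\geq(\kappa-\varepsilon/\kappa)Y .
\]
Therefore $Y\geq c_1e^{\kappa y}$ for large $y$, with $c_1>0$. Integrating $(e^{\kappa y}N)'=e^{\kappa y}Y$, we obtain $N\geq c_2e^{\kappa y}$ with $c_2>0$. By \eqref{eq;mean}, $N(y)\leq1+Cm(y+1)$ for large $y$. Hence $\liminf e^{-\kappa y}m(y)>0$, and (e) fails for $\gamma$.
\qed

\subsection{Proof of Theorem \ref{thm;KH}}

By \cite[Theorem 1.1]{MY}, an isolated singularity of a monopole on a flat $3$-manifold is of Dirac type if and only if $|\phi|$ is bounded near it by a multiple of the inverse distance. We combine this with Theorem \ref{thm;main} on both ends. It follows that each class in Theorem \ref{thm;KH} is exactly the class of meromorphic monopoles. Now Theorem \ref{thm;M} applies.
\qed

\section{Monopoles with prescribed spectral curve}\label{s;exist}

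In this section, the constants depend only on $(r,\Gamma,\gamma,\alpha)$. We set
\[
 w_p(y):=\int_\R e^{-\alpha|y-y'|}\bigl(1+\tau_p(y')\bigr)\,dy'.
\]
Note that $w_p(y+a)\leq e^{\alpha|a|}w_p(y)$.

\subsection{Proof of Theorem \ref{thm;est} (i)}

We may assume that $w_p$ is finite. Since $\alpha<\kappa$, the term $CN^{2/3}$ in \eqref{eq;ode} is at most $(\kappa^2-\alpha^2)N$ plus a constant. Hence
\[
 N''\geq\alpha^2N-C_1(1+\tau_p).
\]
On the other hand, $w_p''=\alpha^2w_p-2\alpha(1+\tau_p)$. For $\epsilon>0$, set
\[
 f:=N-\frac{C_1}{2\alpha}w_p-\epsilon\cosh(\alpha y).
\]
Then $f''\geq\alpha^2f$, and $f\to-\infty$ as $|y|\to\infty$ by the growth hypothesis. So $f$ has no positive maximum, and $f\leq0$. Letting $\epsilon\to0$, we obtain $N\leq Cw_p$. The estimate \eqref{eq;est} follows from \eqref{eq;mean}.
\qed

\subsection{Algebraic curves}

\begin{lem}\label{lem;alg}
Let $p\in\C[\zeta,\zeta^{-1}][\xi]$ be monic in $\xi$, with constant term a unit of $\C[\zeta,\zeta^{-1}]$. There exists a meromorphic monopole on $\M$, without singular points, such that $p_\gamma=p$.
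\end{lem}
\pf
The monic irreducible factors of $p$ over $\C(\zeta)$ satisfy the same hypotheses, by Gauss's lemma. By taking direct sums, we may assume that $p$ is irreducible.

We use Theorem \ref{thm;M} with $Z=\emptyset$, $\mu_2=\gamma$ and $\lambda=-\ii\gamma/|\gamma|$. In the formulas of \cite[\S1.4.2]{Mq} we then have $q^\lambda=1$, $\mathtt U=\zeta$ and $\del_{\mathtt t}=\del_t$. The difference operator of the module attached to a monopole is therefore the scattering map $W$. Hence it suffices to find a stable parabolic structure of degree $0$ on
\[
 V:=\C[\zeta,\zeta^{-1}][\xi]/(p),\qquad\Phi^{\ast}:=\text{multiplication by }\xi .
\]
Since $\Phi^{\ast}V=V$, no parabolic structure at finite place is needed.

The completion of $V$ at $\zeta=0$ is a product of finite field extensions $\mathcal K_i$ of $\C(\!(\zeta)\!)$. Normalize their valuations by $\ord\zeta=1$. Then $\mathcal K_i$ is pure of slope $\omega_i:=-\ord\xi$. For a constant $b\in\R$, we set
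\[
 \mathcal P_a\mathcal K_i:=\{f\in\mathcal K_i\mid\ord f\geq b-a\}\qquad(a\in\R).
\]
We have $\Phi^{\ast}\mathcal P_a\mathcal K_i=\mathcal P_{a+\omega_i}\mathcal K_i$. So the direct sum is a good filtered bundle in the sense of \cite[\S1.2.2]{Mq}. We make the same construction at $\zeta=\infty$.

Changing $b$ at $\zeta=0$ changes the parabolic degree by a non-constant affine function of $b$. Hence we can arrange that the degree is $0$. Since $p$ is irreducible, $V\otimes\C(\zeta)$ has no non-zero proper $\Phi^{\ast}$-invariant subspace. Thus the parabolic module is stable.
\qed

\subsection{Proof of Theorem \ref{thm;est} (ii)}

Write $p=\xi^r+\sum_{j<r}a_j(\zeta)\xi^j$.

\subsubsection{The case where $a_0$ is a monomial}

For $1\leq j<r$, we replace $a_j=\sum_n a_{j,n}\zeta^n$ by its Fej\'er mean $\sum_{|n|<k}(1-|n|/k)\,a_{j,n}\zeta^n$. Let $p_k$ be the resulting polynomial. Then $p_k\to p$ locally uniformly.

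A Fej\'er mean is an average of rotations, so it does not increase the maximum modulus on any circle $|\zeta|=e^{2\pi y/\ell}$. On this circle, the coefficients of $p_k$ are therefore bounded by $2^re^{r\tau_p(y)}$, and $|a_0|^{-1}\leq e^{r\tau_p(y)}$. Cauchy's bound for the roots and for their inverses gives $\tau_{p_k}\leq C(1+\tau_p)$, uniformly in $k$.

Let $(E_k,h_k,\nabla_k,\phi_k)$ be a monopole given by Lemma \ref{lem;alg} for $p_k$. Its Higgs field has at most linear growth. So part (i) gives
\[
 \sup_{T_y}|\phi_k|\leq Cw_p(y),
\]
uniformly in $k$. By Corollary \ref{cor;quad}, the curvatures are uniformly bounded on each compact set. By Uhlenbeck's compactness theorem \cite{Uh} and elliptic regularity, a subsequence converges smoothly on compact sets, after unitary identifications of the bundles, to a monopole on $\M$. The limit satisfies \eqref{eq;est}. The scattering maps converge as well, so the limit satisfies $p_\gamma=p$.

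\subsubsection{The general case}

Write $a_0=b\,\zeta^ne^{g}$, where $b\in\C^{\ast}$ and $g$ is holomorphic on $\C^{\ast}$ with zero constant Laurent coefficient. Then $\re g$ is the difference between $\log|a_0|$ and its mean on the circle through $\zeta$. Hence $|\re g|\leq2r\tau_p$. The polynomial $\tilde p:=e^{-g}p(\zeta,e^{g/r}\xi)$ is monic with constant term $b\,\zeta^n$, and $\tau_{\tilde p}\leq3\tau_p$. By the first case, it comes from a monopole satisfying \eqref{eq;est}.

Define real functions $u$ and $a$ on $\M$ by $u-\ii a=g/(rL)$. By the Cauchy-Riemann equations, $\nabla=d+\ii a\,dt$ and $\psi=u$ define a monopole of rank one. Its scattering map is $W=e^{g/r}$. Since $u$ is harmonic,
\[
 \sup_{T_y}|u|\leq C\int_{y-1}^{y+1}\tau_p\leq Cw_p(y).
\]
The tensor product of the two monopoles has the required properties.
\qed

\section{Examples}\label{s;ex}

We prove Theorem \ref{thm;sharp}.

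\subsection{Slightly superlinear growth}

By adding trivial summands, we may assume $r=2$. Fix a primitive $\gamma$ and $0<\alpha<\kappa$. Choose $y_1\geq1$ and $y_{k+1}\geq y_k+1$ such that $\nu(y_k)\geq k$. With $b:=2\pi/\ell$, we set
\[
 f(\zeta):=\prod_{k\geq1}\bigl(1+e^{-by_k}\zeta\bigr),\qquad
 p:=\xi^2-f(\zeta)\xi+1 .
\]
The roots of $p$ satisfy $|\xi|^{\pm1}\leq1+|f|$. Write $x_+:=\max\{x,0\}$. Since $\log(1+e^{x})\leq x_++e^{-|x|}$, we obtain
\[
 \tau_p(y)\leq C+b\sum_k(y-y_k)_+ .
\]
We also have
\[
 \int_\R e^{-\alpha|y-y'|}(y'-y_k)_+\,dy'
 =\frac2\alpha(y-y_k)_++\frac1{\alpha^2}e^{-\alpha|y-y_k|}.
\]
The number of $k$ with $y_k<y$ is at most $\nu(|y|)$. Hence
\[
 w_p(y)\leq C\Bigl(1+\sum_k(y-y_k)_+\Bigr)\leq C(1+|y|)\,\nu(|y|).
\]
Theorem \ref{thm;est} (ii) gives a monopole with $p_\gamma=p$ and with this growth. The function $f$ has infinitely many zeros, so the spectral curve is not algebraic at $y=\infty$. By Theorem \ref{thm;main}, the monopole is not meromorphic. This proves (i).
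\qed

\subsection{Exponential growth}\label{ss;exp}

Let $\Gamma^{\vee}:=\{k\in\R^2\mid\langle k,\Gamma\rangle\subset2\pi\Z\}$. Take $k\in\Gamma^\vee$ with $\langle k,\gamma\rangle=2\pi$. The sublattice
\[
 \Gamma':=\{\gamma'\in\Gamma\mid\langle k,\gamma'\rangle\in2\pi r\Z\}
\]
has index $r$. On $\R\times(\R^2/\Gamma')$, we consider the harmonic function
\[
 u(y,z):=e^{|k|y/r}\cos\bigl(\langle k,z\rangle/r\bigr).
\]
The closed $2$-form $\ast du$ has integral zero over the torus, so $\ast du=dA$ for a real $1$-form $A$. Then $\nabla=d+\ii A$ and $\phi=\ii u$ define a monopole of rank one. Its push-forward to $\M$ is a monopole of rank $r$ for which $m(y)$ is a positive multiple of $e^{|k|y/r}$. In particular, it is not meromorphic.

The class of $\gamma$ generates $\Gamma/\Gamma'$. Hence $p_\gamma=\xi^r-a(\zeta)$, where $a$ is the scattering map of the line bundle around a closed geodesic of class $r\gamma$. The integral of $u$ over such a geodesic is zero, so $|a|=1$. Since $a$ is holomorphic, it is constant.

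If $\gamma$ belongs to an orthogonal basis of $\Gamma$, we can take $k=2\pi\gamma/|\gamma|^2$, and then $|k|/r=\kappa$. This proves (ii). For a general lattice, the admissible $k$ form a coset of $(2\pi/\ell)\Z\,\del_s$, so we can arrange $|k|/r\leq\kappa(1+L^2/4\ell^2)^{1/2}$.

For (iii), let $\gamma_1,\ldots,\gamma_n$ be primitive. Take $k\in\Gamma^\vee$ with $\langle k,\gamma_i\rangle\neq0$ for all $i$, and consider the monopole of rank one on $\M$ attached in the same way to $u=e^{|k|y}\cos\langle k,z\rangle$. The integral of $u$ over every closed geodesic of class $\gamma_i$ is zero. As above, each $p_{\gamma_i}$ is independent of $\zeta$, while the curvature is unbounded.
\qed

\begin{thebibliography}{99}

\bibitem{Ca} T. Carleman,
{\em Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions analytiques},
C. R. Acad. Sci. Paris {\bf 196} (1933), 995--997.

\bibitem{CK} S. A. Cherkis, A. Kapustin,
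{\em Nahm transform for periodic monopoles and $\mathcal N=2$ super Yang-Mills theory},
Comm. Math. Phys. {\bf 218} (2001), 333--371.

\bibitem{CW} S. A. Cherkis, R. S. Ward,
{\em Moduli of monopole walls and amoebas},
J. High Energy Phys. {\bf 2012}, no. 5, 090.

\bibitem{F1} D. Fadel,
{\em Asymptotics of finite energy monopoles on AC $3$-manifolds},
arXiv:2112.00063.

\bibitem{F2} D. Fadel,
{\em The large mass limit of monopoles: abelian limits and Dirac singularities},
arXiv:2607.29667.

\bibitem{GT} D. Gilbarg, N. S. Trudinger,
{\em Elliptic partial differential equations of second order},
second edition, Springer, 1983.

\bibitem{KN} P. Kurasov, S. Naboko,
{\em Rayleigh estimates for differential operators on graphs},
J. Spectr. Theory {\bf 4} (2014), 211--219.

\bibitem{Mq} T. Mochizuki,
{\em Doubly periodic monopoles and $q$-difference modules},
arXiv:1902.03551.

\bibitem{Mp} T. Mochizuki,
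{\em Periodic monopoles and difference modules},
Lecture Notes in Math. {\bf 2300}, Springer, 2022; arXiv:1712.08981.

\bibitem{MY} T. Mochizuki, M. Yoshino,
{\em Some characterizations of Dirac type singularity of monopoles},
Comm. Math. Phys. {\bf 356} (2017), 613--625; arXiv:1702.06268.

\bibitem{Ni} S. Nicaise,
{\em Spectre des r\'eseaux topologiques finis},
Bull. Sci. Math. (2) {\bf 111} (1987), 401--413.

\bibitem{Si} C. T. Simpson,
{\em Harmonic bundles on noncompact curves},
J. Amer. Math. Soc. {\bf 3} (1990), 713--770.

\bibitem{SW} W. Sun, W. Wang,
{\em Bolognesi's conjecture for nonnegative-charge iterated magnetic bags},
arXiv:2611.34557.

\bibitem{Uh} K. Uhlenbeck,
{\em Connections with $L^p$ bounds on curvature},
Comm. Math. Phys. {\bf 83} (1982), 31--42.

\end{thebibliography}

\end{document}
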